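\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainresult}{Main Result}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem*{maincorollary}{Main Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{problem*}{Problem}
\newtheorem*{solver}{Algorithm}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\XOR}{\mathsf{XOR}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\MCSP}{\mathsf{MCSP}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\CC}{\mathit{CC}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fo}{\operatorname{fo}}

\title{Simple Circuit Extensions by Counting Wires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

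\begin{abstract}
A Boolean function $g$ is a simple extension of $f$ if it restricts to $f$, depends on all its variables, and costs exactly one more gate for each added variable. Carmosino, Dang, and Jackman (STACS 2026) proved that simple extensions can be recognized from their truth tables in polynomial time if the optimal circuits for $f$ have linear size, have bounded fan-out, and can be listed efficiently up to symmetry. They deduced that the problem is easy for $f=\XOR$.

We give a short proof of their theorem, valid whether or not negations count towards size. One count of wires shows that an optimal circuit for $g$ is an optimal circuit for $f$ with a tree planted at each node, so the algorithm only has to enumerate forests. The exponent in the running time then depends logarithmically on the fan-out, rather than linearly. We also give a short proof of the description of optimal $\XOR$ circuits with free negations, on which the application rests.
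\end{abstract}

\section{Introduction}

We consider circuits built from binary $\land$ and $\lor$ gates and unary $\neg$ gates. In the \emph{DeMorgan basis} $\cD$ only the binary gates count towards size, and in the \emph{Red'kin basis} $\cR$ all gates count. We write $\CC(f)$ for the least size of a circuit computing $f$. A statement that names no basis holds in both.

The Minimum Circuit Size Problem ($\MCSP$, \cite{KC00}) asks whether $\CC(g)$ is at most a given number, when $g$ is presented as a truth table. Ilango \cite{Ilango} proved that its version for partial functions is hard under the Exponential Time Hypothesis. His reduction asks whether an optimal circuit for $\OR$ can absorb new variables at the price of one gate each. Carmosino, Dang, and Jackman \cite{CDJ} studied this question for total functions and an arbitrary base function. Call a function \emph{non-degenerate} if it depends on all its variables.

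\begin{definition*}[Simple Extension]
Let $f$ be a non-degenerate function of $n\ge1$ variables, and let $g$ be a function of $n+m$ variables, $m\geq 0$. A \emph{key} is a string $k\in\{0,1\}^m$ with $g(x,k)=f(x)$ for all $x$. We call $g$ a \emph{simple extension} of $f$ if it is non-degenerate, has a key, and satisfies $\CC(g)=\CC(f)+m$.
\end{definition*}

\begin{problem*}[$f$-Simple Extension]
Fix a sequence $f=\{f_n\}_{n\ge1}$, where $f_n$ is a non-degenerate function of $n$ variables. The input is $n$ and the truth table of a function $g$. The question is whether $g$ is a simple extension of $f_n$.
\end{problem*}

The input has length about $2^{n+m}$, so polynomial time means time $2^{O(n+m)}$. Trying every circuit of linear size takes time $2^{\Theta((n+m)\log(n+m))}$. The task is to remove the logarithm.

\subsection{Our Results and Contributions}

Our contribution is a short proof of the following theorem.

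\begin{mainresult}[\cite{CDJ}]
The $f$-Simple Extension Problem is in $\PT$ if all of the following hold:
\begin{enumerate}
\item $\CC(f_n)=O(n)$;
\item the optimal circuits for $f_n$ have fan-out $O(1)$;
\item in time $2^{O(n)}$ one can produce a list $L$ of optimal circuits for $f_n$ that contains every such circuit up to isomorphism and permutation of the inputs.
\end{enumerate}
\end{mainresult}

The quantitative form of this result in \cite{CDJ} is an algorithm with running time $|L|\cdot2^{O(\ell(s+m))}$, where $s=\CC(f_n)$ and $\ell$ is the largest fan-out in $L$. Theorem~\ref{thm:solver} gives the stronger bound
\[
|L|\cdot \ell^{\,2s+1}\cdot 2^{O(s+m)} .
\]
To apply it to parity, we also reprove the following known fact.

\begin{mainlemma}[\cite{Kom13,CDJ}; Theorem~\ref{thm:xor}]
In $\cD$, every optimal circuit for $\XOR_n$ is a binary tree of three-gate blocks, each computing $\XOR_2$ or its negation.
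\end{mainlemma}

\begin{maincorollary}[\cite{CDJ}]
The $\XOR$-Simple Extension Problem is in $\PT$, in both bases.
\end{maincorollary}

We use two outside theorems, and \cite{CDJ} uses both for the same purposes. One is Luks's isomorphism test for truth tables \cite{Luks}. The other is Kombarov's description of optimal $\XOR$ circuits in $\cR$ \cite{Kom11}, which is needed only for the $\cR$ case of the Main Corollary. No lemma of \cite{CDJ} is assumed.

\subsection{Related Work}

\paragraph{The Original Solver.}
The proof in \cite{CDJ} formalizes gate elimination as a system of rewriting rules, a theme continued in \cite{CDJ2}. It constructs \emph{all-stops restrictions}, which choose a key and an order of substitution so that gates disappear one at a time. An induction along such a restriction shows that the new variables lie in isolated read-once formulas, called \emph{$Y$-trees}. Finally, \emph{splice codes} record how to undo the restriction step by step.

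We keep the overall plan of that paper: grow candidates from the optimal circuits for $f$, ignore the names of the inputs, and compare with $g$ by Luks's test. The discovery of $Y$-trees and the terms \emph{combiner} and \emph{origin} are also theirs, and they build on Ilango's idea of running gate elimination in reverse. We replace the rewriting rules, the special restrictions, the induction and the splice codes by Lemmas~\ref{lem:count} and~\ref{lem:forest}. Our count adapts the folklore argument that a function depending on $N$ variables needs $N-1$ binary gates.

\paragraph{Optimal Circuits for Parity.}
The complexity of $\XOR_n$ is $3(n-1)$ in $\cD$ \cite{Schnorr} and $4(n-1)$ in $\cR$ \cite{Redkin}. Kombarov showed that optimal circuits split into blocks, first in $\cR$ \cite{Kom11} and then with free negations \cite{Kom13}. The latter statement is also proved in \cite{CDJ}. Section~\ref{sec:xor} follows the strategy used there, which is to find a block at the bottom of the circuit by Schnorr's method and peel it off, but it needs fewer cases.

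\subsection{Discussion and Future Directions}

\paragraph{Beyond Constant Fan-out.}
The authors of \cite{CDJ} ask for a solver that tolerates growing fan-out. In our proof, fan-out enters only through the product $\prod_v\fo(v)!$ over the nodes of an optimal circuit for $f$. Condition~2 can therefore be weakened to $\sum_v\fo(v)\log\fo(v)=O(n)$. This permits, for instance, a constant number of nodes of fan-out $n/\log n$. We do not know whether the condition can be dropped.

\subsection{Proof Techniques}

Substitute an arbitrary key into an optimal circuit for $g$, all at once, and look at the nodes that become constant. Each sends out at least one wire. A constant gate absorbs at most two of these wires, and any other gate at most one. This forces at least $m$ gates to disappear. For a simple extension no more than $m$ may disappear, so each of these estimates is tight.

Tightness lets us assign to each disappearing node one neighbor as its parent. The result is a forest rooted at the surviving nodes, and these form an optimal circuit for $f$. There are only $2^{O(N)}$ ordered forests on $N$ vertices, so we can try them all.

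\paragraph{Paper Outline.}
Sections~\ref{sec:circuits} and~\ref{sec:elim} fix conventions. Sections~\ref{sec:structure} and~\ref{sec:solver} prove the Main Result. Section~\ref{sec:xor} proves the Main Lemma and the Main Corollary.

\section{Circuits}\label{sec:circuits}

A circuit is a directed acyclic multigraph whose \emph{nodes} are inputs, one per variable, and gates. Its edges are \emph{wires}, and one additional \emph{output wire} leaves the node that supplies the result. A gate \emph{reads} the nodes at which its incoming wires start. The \emph{fan-out} $\fo(v)$ is the number of wires leaving $v$.

In $\cR$ the gates are $\land,\lor,\neg$. In $\cD$ the gates are $\land,\lor$, and every wire, including the output wire, has a \emph{sign} that says whether it negates the value it carries. We regard all signs in $\cR$ as positive. In either basis, the size $|C|$ of a circuit $C$ is now simply its number of gates.

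The \emph{explicit form} of a $\cD$-circuit gives one $\neg$ gate to each node that has negated outgoing wires, and routes those wires through it. Optimal $\cD$-circuits correspond in this way to the optimal normalized circuits of \cite{CDJ}, in which no node feeds two $\neg$ gates and there are no double negations. The translation is efficient and changes the maximum fan-out by at most a constant factor, so it does not affect the hypotheses of the Main Result. We omit gates for the constants $0$ and $1$, since the construction of the next section removes them from any circuit for a non-constant function.

In an optimal circuit for a non-degenerate function of $n\geq1$ variables, every node has an outgoing wire. If the size is $s$, there are at most $2s+1$ wires, and hence
\begin{equation}\label{eq:nodes}
n+s\le 2s+1 .
\end{equation}

\section{Gate Elimination}\label{sec:elim}

\begin{definition}
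Let $G$ be a circuit, and let $k$ be an assignment to some of its inputs under which the output is not constant. View each node as a function of the unassigned inputs. A node is
\begin{itemize}
\item \emph{constant} if this function is constant (the assigned inputs are such nodes);
\item a \emph{combiner} if it is not constant but reads a constant node;
\item \emph{core} otherwise.
\end{itemize}
The constant gates and the combiners are the \emph{eliminated} gates.
\end{definition}

A combiner must be a binary gate that receives its neutral value ($1$ for $\land$, $0$ for $\lor$) on one wire, and copies the non-constant value arriving on the other. The node at which this other wire starts is the combiner's \emph{parent}. Following parents from a non-constant node leads to a core node, its \emph{origin}; a core node is its own origin. A node and its origin compute the same function, up to the signs on the path between them.

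The \emph{reduced circuit} $G[k]$ consists of the core nodes, the wires entering core gates, and the output wire. Each of these wires starts at a non-constant node of $G$. We move its start to the origin of that node and adjust its sign. Every core node keeps its function. Thus $G[k]$ computes the restricted function and has no constant node.

\section{The Structure of Optimal Simple Extension Circuits}\label{sec:structure}

In this section and the next, $f$ is a non-degenerate function of $n\ge1$ variables and $s=\CC(f)$.

\subsection{Counting Wires}

\begin{lemma}\label{lem:count}
Let $g$ be a non-degenerate function of $n+m$ variables with a key $k$, and let $G$ be an optimal circuit for $g$. Then $|G|\ge s+m$. If $|G|=s+m$, then $G[k]$ is an optimal circuit for $f$, every constant node has fan-out one, and constant gates read only constant nodes.
\end{lemma}

\begin{proof}
Let there be $c$ constant gates, $p$ combiners, and $w$ wires leaving constant nodes. Each of the $m+c$ constant nodes has an outgoing wire. None of these wires is the output wire, so each enters a constant gate or a combiner. A constant gate receives at most two of them, and a combiner exactly one. Therefore
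\begin{equation}\label{eq:count}
m+c\;\le\; w\;\le\; 2c+p ,
\end{equation}
which gives $c+p\ge m$. Since $G[k]$ computes $f$, we get $|G|=|G[k]|+c+p\ge s+m$.

If $|G|=s+m$, then $|G[k]|=s$ and both inequalities in \eqref{eq:count} are equalities. The first says that every constant node has fan-out one. The second says that every constant gate receives two wires from constant nodes.
\end{proof}

\begin{remark}
In the case of equality, the constant nodes form disjoint read-once formulas in the new variables, each feeding one combiner. This is the $Y$-tree decomposition of \cite{CDJ}.
\end{remark}

\subsection{Planting Trees}

We now describe $G$ in terms of $G[k]$. Each node $v$ of $G[k]$ gets a tree that holds the material inserted between $v$ and its readers. Extra leaves, called exits, record where the wires out of $v$ start in $G$.

\begin{definition}[Planting]
A \emph{planting} on a circuit $F$ specifies, for each node $v$ of $F$:
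\begin{enumerate}
\item an ordered tree with root $v$, in which every other vertex has a sign and one of six marks: \emph{input}, \emph{constant $\land$}, \emph{constant $\lor$}, \emph{combiner $\land$}, \emph{combiner $\lor$}, or \emph{exit};
\item a bijection between the exits of this tree and the wires of $F$ that leave $v$.
\end{enumerate}
Its \emph{weight} is the number of vertices that are neither roots nor exits.

To \emph{decode} a planting, take as nodes all vertices other than the exits. The roots keep their types from $F$, and the other nodes become inputs or gates according to their marks. Each non-root vertex $u$ contributes one wire, bearing the sign of $u$:
\begin{itemize}
\item from $u$ to its parent, if $u$ is marked as an input or a constant gate;
\item from its parent to $u$, if $u$ is marked as a combiner;
\item from its parent to wherever $e$ ends (a gate or the output), if $u$ is an exit matched to the wire $e$.
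\end{itemize}
Decoding fails if the result is not a circuit in the basis under consideration.
\end{definition}

\begin{example}
Suppose wires $e_1,e_2,e_3$ leave $v$ in $F$. Add the gates $\delta=v\land(y_1\lor y_2)$ and $\delta'=\delta\lor y_3$, and let $e_2$ start at $\delta$ and $e_3$ at $\delta'$. With key $110$, and children listed in parentheses, the tree at $v$ is
\[
v\Bigl(\mathrm{exit}_1,\ \mathrm{comb}_\land\bigl(\mathrm{const}_\lor(\mathrm{input},\mathrm{input}),\ \mathrm{exit}_2,\ \mathrm{comb}_\lor(\mathrm{input},\mathrm{exit}_3)\bigr)\Bigr).
\]
\end{example}

\begin{lemma}\label{lem:forest}
Let $G$ be an optimal circuit for a simple extension of $f$ with key $k\in\{0,1\}^m$. Then some planting of weight $2m$ on $G[k]$ decodes to $G$, up to the names of the inputs.
\end{lemma}

\begin{proof}
Combiners already have parents. By Lemma~\ref{lem:count}, each constant node is read by exactly one gate, which we declare to be its parent. From a constant node, parents lead forward along wires until they reach a combiner. From a combiner, they lead backward until they reach its origin. So the parent relation defines a forest whose roots are the core nodes. Its other vertices are the $m$ assigned inputs and the $m$ eliminated gates. Mark each by its kind, and give it the sign of the wire joining it to its parent.

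The edges of this forest are exactly the wires that enter eliminated gates. Indeed, a constant gate reads only constant nodes, and a combiner reads one constant node and its own parent.

The remaining wires of $G$ are the output wire and those entering core gates. By construction they correspond bijectively to the wires of $G[k]$. If such a wire starts at $u$, then its counterpart $e$ in $G[k]$ starts at the origin of $u$, which is the root of the tree containing $u$. Give $u$ a new child, marked as an exit, with the sign of the wire in $G$, and match this exit to $e$.

Order the children of each vertex arbitrarily. Decoding now restores every node and every wire of $G$.
\end{proof}

\section{A Fixed-Parameter Tractable Solver}\label{sec:solver}

For a circuit $F$, put $\Phi(F)=\prod_v\fo(v)!$, where $v$ ranges over the nodes of $F$.

\begin{lemma}\label{lem:list}
If $F$ is an optimal circuit for $f$, the plantings of weight $2m$ on $F$ can be listed in time $\Phi(F)\cdot2^{O(s+m)}$.
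\end{lemma}

\begin{proof}
Such a planting has $n+s$ roots and one exit per wire of $F$. By \eqref{eq:nodes}, it has $N\le4s+2m+2$ vertices in all. Arrange its trees according to a fixed order of the nodes of $F$. A depth-first traversal encodes the resulting ordered forest as a string of $2N$ parentheses. Run through these at most $4^N$ strings and the at most $12^N$ choices of marks and signs. Whenever the numbers of roots and of exits in each tree are right, run through the $\Phi(F)$ choices of bijections.
\end{proof}

Two functions are \emph{isomorphic} if one is obtained from the other by permuting variables.

\begin{theorem}[Luks {\cite[Corollary 1.3]{Luks}}]\label{thm:luks}
Given the truth tables of two Boolean functions of $N$ variables, one can decide in deterministic time $2^{O(N)}$ whether they are isomorphic.
\end{theorem}

\begin{solver}
The input is the truth tables of $f$ and $g$, and a list $L$ of optimal circuits for $f$.
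\begin{enumerate}
\item Reject if $g$ is degenerate or has no key.
\item For each $F\in L$, decode every planting of weight $2m$ on $F$. Whenever the result is a circuit with $n+m$ inputs and $s+m$ gates, name its inputs arbitrarily and compute its truth table. Accept if this function is isomorphic to $g$.
\item Reject.
\end{enumerate}
\end{solver}

\begin{theorem}\label{thm:solver}
Suppose $L$ contains every optimal circuit for $f$, up to isomorphism and permutation of the inputs, and let $\ell$ be the largest fan-out in $L$. Then the algorithm decides whether $g$ is a simple extension of $f$, in time
\[
2^{O(s+m)}\sum_{F\in L}\Phi(F)\;\le\;|L|\cdot\ell^{\,2s+1}\cdot2^{O(s+m)} .
\]
\end{theorem}

\begin{proof}
Suppose the algorithm accepts. Then $g$ is non-degenerate and has a key. Renaming the inputs of the accepted circuit shows that $\CC(g)\le s+m$, and Lemma~\ref{lem:count} gives $\CC(g)\ge s+m$. So $g$ is a simple extension.

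Conversely, let $g$ be a simple extension, with key $k$ and optimal circuit $G$. By Lemma~\ref{lem:count}, $G[k]$ is optimal for $f$, so it agrees with some $F\in L$ up to isomorphism and the names of the inputs. By Lemma~\ref{lem:forest}, some planting of weight $2m$ on $F$ decodes to a copy of $G$. However its inputs are named, this copy computes a function isomorphic to $g$. So the algorithm accepts.

Step~1 takes time $2^{O(n+m)}$ by brute force. By Theorem~\ref{thm:luks}, so does the handling of each planting. Since $n\le s+1$, Lemma~\ref{lem:list} gives the first time bound. The second follows from $\Phi(F)\le\prod_v\ell^{\fo(v)}\le\ell^{2s+1}$.
\end{proof}

\begin{proof}[Proof of the Main Result]
Reject if $g$ has fewer than $n$ variables. Otherwise produce $L$, evaluate one of its members to obtain the truth table of $f_n$, and run the algorithm.\footnote{The input names in $L$ serve no other purpose. A list with unnamed inputs is enough if the truth table of $f_n$ is available, as the solver of \cite{CDJ} assumes.} With $s=O(n)$, $\ell=O(1)$ and $|L|=2^{O(n)}$, the total time is $2^{O(n+m)}$.
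\end{proof}

\section{Optimal $\XOR$ Circuits Are Trees of Blocks}\label{sec:xor}

We work in $\cD$ until Section~\ref{sec:apply}. A \emph{parity} of $n$ variables is $\XOR_n$ or its negation. A \emph{block} is a three-gate circuit for a parity of two variables, such as $(x\lor y)\land\neg(x\land y)$. A \emph{block tree} is obtained from a binary tree by placing distinct variables at the leaves and a block at each internal vertex; for one variable it is $x$ or $\neg x$. A block tree on $n$ variables has $3(n-1)$ gates and computes a parity, and both parities arise in this way.

\subsection{Basic Properties of Parity Circuits}

An optimal circuit for a parity has no constant node and no gate that reads the same node twice, since such gates could be removed. If a gate $\alpha$ reads a variable $x$, then some value of $x$ makes $\alpha$ constant. When we substitute this value, we say that $x$ \emph{kills} $\alpha$.

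Fixing one variable in a parity of $n\ge2$ variables leaves a parity of $n-1$ variables, which is not constant. So, in an optimal circuit, a gate that becomes constant does not supply the output. It has at least one reader, and all its readers are eliminated. The next lemma is Schnorr's argument \cite{Schnorr}.

\begin{lemma}\label{lem:schnorr}
Let $C$ compute a parity of $n\ge2$ variables.
\begin{enumerate}
\item[(a)] If $C$ has no constant node, then every variable has fan-out at least two.
\item[(b)] If $C$ is optimal, then $|C|=3(n-1)$, every variable is read by exactly two gates, and fixing one variable eliminates at most three gates.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise some variable $x$ has a single outgoing wire, which enters a gate $\alpha$. The other wire into $\alpha$ carries a non-constant function of the other variables. Some assignment to them therefore makes $\alpha$ constant, and the output then ignores $x$. This is impossible for a parity.

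(b) By (a), a variable $x$ is read by $r\ge2$ gates. Let $x$ kill the last of them in a topological order. This eliminates those $r$ gates and at least one later gate. By induction (trivially if $n=2$), a parity of $n-1$ variables needs $3(n-2)$ gates. Hence
\[
3(n-1)\ge|C|\ge3(n-2)+r+1 .
\]
So $r=2$ and $|C|=3(n-1)$. Fixing any variable leaves at least $3(n-2)$ gates, so it eliminates at most three.
\end{proof}

\subsection{Peeling Off a Block}

\begin{theorem}\label{thm:xor}
Every optimal circuit for a parity is a block tree.
\end{theorem}

\begin{proof}
We use induction on the number $n$ of variables. The case $n=1$ is trivial, and the case $n=2$ follows from Lemma~\ref{lem:schnorr}(b). Let $n\ge3$ and fix a topological order. The first gate $\alpha$ reads two variables $x$ and $y$. Let $\beta$ be the other reader of $x$, and $\gamma$ the other reader of $y$. Choose the names so that $\gamma$ does not come after $\beta$.

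When $x$ kills $\alpha$, the variable $y$ loses its wire to $\alpha$. By Lemma~\ref{lem:schnorr}(a), it still has two outgoing wires in the reduced circuit. This is possible only if $\gamma$ is a combiner. In the same way, $\beta$ is a combiner when $y$ kills $\alpha$. So each of these two substitutions eliminates $\alpha$, $\beta$ and $\gamma$.

\emph{Step 1: $\beta=\gamma$.} Suppose not. By Lemma~\ref{lem:schnorr}(b), neither substitution eliminates any other gate. When $x$ kills $\alpha$, the combiner $\gamma$ reads a constant node, which is either $x$ or an earlier eliminated gate. As $\gamma$ does not read $x$, this node is $\alpha$. Thus $\gamma$ reads $y$ and $\alpha$.

Now let $y$ kill $\alpha$. Both $\alpha$ and $\gamma$ become constant, so all their readers lie in $\{\gamma,\beta\}$. Every path from $y$ to the output therefore passes through $\beta$. But then the output ignores $y$ when $x$ kills $\beta$, a contradiction.

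\emph{Step 2: $\alpha$ and $\beta$ have the same single reader.} Both gates read $x$ and $y$. When $x$ kills either one, both are eliminated, along with all readers of the killed gate. By Lemma~\ref{lem:schnorr}(b), $\alpha$ has exactly one reader $\nu$, and $\beta$ has exactly one reader $\nu'$. Suppose $\nu\ne\nu'$, and let $x$ kill $\alpha$. The eliminated gates are exactly $\alpha,\beta,\nu$. In the reduced circuit $y$ has just one outgoing wire, the wire into $\nu'$ that it inherits from $\beta$. This contradicts Lemma~\ref{lem:schnorr}(a).

\emph{Step 3: peeling.} The gate $\nu$ depends only on $x$ and $y$, and these variables reach the output only through $\nu$. Once the other variables are fixed, the output is both a function of $\nu$ and a parity of $x$ and $y$. So $\alpha,\beta,\nu$ form a block. Replace this block by a new variable. The result computes a parity of $n-1$ variables with $3(n-2)$ gates, so it is optimal, and by induction it is a block tree. Putting the block back gives a block tree again.
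\end{proof}

\subsection{Applying the Solver}\label{sec:apply}

For $\cR$ we need only the following consequence of Kombarov's decomposition of optimal circuits into $n-1$ four-gate blocks.

\begin{theorem}[Kombarov \cite{Kom11}]\label{thm:kom}
For $n\ge2$, every optimal circuit for $\XOR_n$ in $\cR$ has exactly $3(n-1)$ binary gates.
\end{theorem}

\begin{proof}[Proof of the Main Corollary]
There are finitely many blocks and at most $4^n$ shapes of binary trees with $n$ leaves. So the block trees on $n$ unnamed inputs can be listed in time $2^{O(n)}$. Each has linear size, and each has bounded fan-out because a node belongs to at most two blocks. Name the inputs arbitrarily and keep the circuits that compute $\XOR_n$; the naming is irrelevant because $\XOR_n$ is symmetric. By Theorem~\ref{thm:xor}, the resulting list $L$ satisfies the hypotheses of the Main Result in $\cD$.

An optimal circuit for $\XOR_n$ in $\cR$ has no double negation and no node feeding two $\neg$ gates. It is therefore the explicit form of a $\cD$-circuit. That circuit has $3(n-1)$ gates, by Theorem~\ref{thm:kom} (trivially if $n=1$), so it is optimal in $\cD$ and is represented in $L$. Hence we may take the explicit forms of the members of $L$ and keep those with the fewest gates. This list satisfies the hypotheses of the Main Result in $\cR$.
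\end{proof}

\end{document}
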